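\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Gd}{G_{\mathbf{d}}}
\newcommand{\Tc}{T_{\mathrm{cov}}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\arc}{{\vec e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cover time of a random graph with a degree sequence:\\
A short proof allowing vertices of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper, Frieze and Lubetzky found the asymptotic cover time of a randomly
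subdivided random multigraph with a given degree sequence. We give a short,
self-contained proof of their theorem. Its three regimes follow from one formula
and one argument, which uses neither mixing times, nor the first visit time
lemma, nor the Gaussian free field.
\end{abstract}

\section{Introduction}\label{intro}

Consider simple random walk on a connected multigraph $G$. At each step the walk
leaves along a uniformly chosen half-edge. The \emph{cover time} $\Tc(G)$ is the
expected number of steps needed to visit all vertices, maximized over the
starting vertex. For a simple graph on $n$ vertices it lies between
$(1-o(1))n\ln n$ and $(\frac4{27}+o(1))n^3$, by results of
Feige~\cite{Feige1,Feige2}.

For random graphs one can often find the leading constant. Cooper and Frieze did
so for random regular graphs~\cite{CFreg} and for the giant component of
$\mathcal G(n,c/n)$~\cite{CFgiant}. Abdullah, Cooper and Frieze~\cite{ACF}
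treated degree sequences of minimum degree at least three. The tool in these
papers is the \emph{first visit time lemma}, which estimates the probability that
a rapidly mixing walk avoids a vertex. Manzo, Quattropani and
Scoppola~\cite{MQS} later simplified this lemma, and Hartung and
Klippel~\cite{HK} used a version for sets to find the fluctuations in the regular
case.

Vertices of degree two were admitted by Cooper, Frieze and Lubetzky~\cite{CFL}.
Long induced paths slow the walk down, and once they are long enough the mixing
hypothesis of the first visit time lemma fails. Much of~\cite{CFL} is spent on
building and analysing auxiliary weighted graphs for which it holds again. A
different route to sharp cover times passes through the Gaussian free
field~\cite{DLP,Zhai}. It was taken by Frieze, Pegden and Tkocz~\cite{FPT} for
the emerging giant component. Here we prove the theorem of~\cite{CFL} directly,
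from expected hitting times.

The model is as follows. Let $\bd=(d_i)_{i=1}^n$ have all entries at least $2$,
and let $\nu_j$ be the number of entries equal to $j$. Put
\[
N=\sum_{j\ge3}\nu_j,\qquad M=\frac12\sum_{j\ge3}j\nu_j,\qquad m=M+\nu_2,\qquad
d=\min\{j\ge3:\nu_j>0\}.
\]
\begin{itemize}
\item The \emph{kernel} $K$ is a uniformly random multigraph whose degrees are
the entries of $\bd$ that exceed $2$. It has $N$ vertices and $M$ edges.
\item Given $K$, the vector $(\ell_e)_{e\in E(K)}$ is uniform among vectors of
positive integers with sum $m$. Subdividing every edge $e$ into a path $P_e$ with
$\ell_e$ edges produces $\Gd$.
\end{itemize}

\begin{definition}\label{nice}
The sequence $\bd$ is \emph{nice} if, for some constants $a_0,a_1>0$ and as
$n\to\infty$,
\[
N\to\infty,\qquad \Delta:=\max_i d_i\le N^{o(1)},\qquad
\sum_{j\ge3}j^3\nu_j\le a_0M,\qquad \nu_d\ge a_1N .
\]
\end{definition}

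The answer involves the following resistances. Let
$r=\sum_{i\ge1}(d-1)^{-i}=\frac1{d-2}$, and define
\begin{equation}\label{rho}
\rho_0=\frac{1+r}{d},\qquad
\frac1{\rho_k}=\frac1{\lfloor (k+1)/2\rfloor+r}+\frac1{\lceil (k+1)/2\rceil+r}
\quad(k\ge1).
\end{equation}
Thus $\rho_0$ is the resistance to infinity from a vertex of the $d$-regular
tree, and $\rho_k$ is the resistance to infinity from the middle of $k$ new
vertices placed on one edge of that tree. Since $0<r\le1$,
\begin{equation}\label{rhobounds}
\frac k4\le\rho_k\le\frac{k+3}4\qquad(k\ge0).
\end{equation}
We write w.h.p.\ for ``with probability tending to $1$''.

\begin{maintheorem}[Cooper, Frieze and Lubetzky~\cite{CFL}]\label{th1}
If $\bd$ is nice, then w.h.p.:
\begin{enumerate}[(a)]
\item For $\nu_2\le M^{o(1)}$,
\[
\Tc(\Gd)\sim\frac{2(d-1)}{d(d-2)}\,M\ln M .
\]
\item For $\nu_2=M^\alpha$ with $0<\alpha<1$ fixed,
\[
\Tc(\Gd)\sim\max\left\{\frac{2(d-1)}{d(d-2)},\ \phi_{\alpha,d}\right\}M\ln M,
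\]
where
$\phi_{\alpha,d}=\min\{\tau:(1-\alpha)k+\tau/(2\rho_k)\ge1\text{ for all }k\ge1\}$.
\item For $\nu_2\ge M^{1-o(1)}$, with $\xi=M/m$,
\[
\Tc(\Gd)\sim\frac{m\ln^2M}{-8\ln(1-\xi)} .
\]
\end{enumerate}
\end{maintheorem}

We prove all three cases at once. Set
\begin{equation}\label{Gamma}
\lambda=-\ln(1-\xi)=\ln\Bigl(1+\frac M{\nu_2}\Bigr),\qquad
\Gamma=\max_{k=0,1,2,\ldots}\rho_k\,(\ln M-\lambda k).
\end{equation}
When $\nu_2=0$ we take $\lambda=\infty$ and $\infty\cdot0=0$.

\begin{maintheorem}\label{th2}
If $\bd$ is nice, then w.h.p.\ $\Tc(\Gd)\sim2m\Gamma$.
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{th1} from Theorem~\ref{th2}]
In Case (a), $m\sim M$ and $\lambda\ge(1-o(1))\ln M$. The maximum
in~\eqref{Gamma} is then at $k=0$, and $\rho_0=\frac{d-1}{d(d-2)}$.

In Case (b), $m\sim M$ and $\lambda\sim(1-\alpha)\ln M$. Only boundedly many terms
of~\eqref{Gamma} are positive, and
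$\phi_{\alpha,d}=\max_{k\ge1}2\rho_k(1-(1-\alpha)k)$. Hence
$2\Gamma\sim\max\{2\rho_0,\phi_{\alpha,d}\}\ln M$.

In Case (c), $\lambda=o(\ln M)$. The function $\frac k4(\ln M-\lambda k)$ peaks at
$k=\frac{\ln M}{2\lambda}\to\infty$, so~\eqref{rhobounds} gives
$\Gamma\sim\frac{\ln^2M}{16\lambda}$.
\end{proof}

\subsection*{Outline of the paper}

The formula has a simple meaning. About $M\ee^{-\lambda k}$ places in the kernel
have $k$ vertices of degree two nearby. The hardest such places take time about
$2m\rho_k$ to hit, and visiting all of them costs a further factor
$\ln(M\ee^{-\lambda k})$. Section~\ref{struct} makes the count precise and shows
that the kernel is an expander.

\begin{itemize}
\item \textbf{The upper bound.} In any Markov chain, a hitting time has an
exponential tail governed by its largest mean over starting points
(Lemma~\ref{tail}). So only means need to be estimated. The main step,
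Lemma~\ref{hit}, bounds the largest mean by $2m$ times the energy of a local
flow, up to small errors. It is proved by cutting the hitting-time function at
its median, and it holds however long the paths $P_e$ are. Section~\ref{upper}
supplies the flow and takes a union bound.
\item \textbf{The lower bound.} Section~\ref{lower} applies the commute-time form
of Matthews' bound~\cite{Mat}, due to Kahn, Kim, Lov\'asz and Vu~\cite{KKLV}, to
the places that attain the maximum in~\eqref{Gamma}.
\end{itemize}

Several ideas are borrowed. From~\cite{CFL} come the resistances $\rho_k$, the
pruning of neighbourhoods to regular trees, and the treatment of a piece of a
path as a single auxiliary target vertex. That paper also uses the commute-time
bound, in Case (c). Bounding a resistance by the total amount of subdivision in a
pruned tree appears in both~\cite{CFL} and~\cite{FPT}. Lemma~\ref{tail} is a form
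of Khas'minskii's lemma~\cite{Kh}, and the related moment formula of Kac is
applied to covering in~\cite{MP}. Cutting at a median is familiar from proofs of
Cheeger's inequality, and testing an equation against truncations of its solution
is a standard device for elliptic equations. The contribution here is to combine
these ideas, through Lemma~\ref{hit}, into one argument. The proof quotes only
textbook facts on random walks and electrical networks~\cite{LPW}.

\section{Structural properties}\label{struct}

The letters $C,c$ denote positive constants that depend at most on $a_0,a_1$ and
may change from line to line. By the third moment bound and Jensen's inequality,
\[
d\le 2M/N=O(1),\qquad \sum_{v\in V(K)}d_v^2=O(M).
\]
All lengths and resistances will be measured against
\[
\Lambda=1+\frac{\ln M}{\lambda}.
\]
Taking $k=0$ and $k=\lfloor\ln M/(2\lambda)\rfloor$ in~\eqref{Gamma} gives the
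first estimate below, and $\lambda\ge M/m$ gives the second:
\begin{equation}\label{scales}
\Gamma\ge c\Lambda\ln M,\qquad \Lambda\sqrt M=o(m).
\end{equation}
Finally, put $L=\lceil\ln\ln\ln M\rceil$ and $\eta=1/\ln\ln M$. Let $D$ be the
number of edges in a ball of radius $L$ in the $d$-regular tree. Then
$D=(\ln\ln M)^{O(1)}$, so $\eta^{-D}$ and $C^D$ are both $M^{o(1)}$.

\subsection{Configuration model}

In the configuration model~\cite{Boll}, each kernel vertex $v$ receives $d_v$
points, and the $2M$ points are paired uniformly at random to form the edges of
$K$. The next lemma lets us generate $K$ in this way for the rest of the paper.

\begin{lemma}\label{transfer}
A property of $\Gd$ that holds w.h.p.\ when $K$ comes from the configuration
model also holds w.h.p.\ when $K$ is a uniform multigraph.
\end{lemma}

\begin{proof}
For a multigraph $J$ with edge multiplicities $j_{uv}$, let
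$w(J)=\prod_{u\le v}j_{uv}!\prod_u2^{j_{uu}}\ge1$. Exactly $\prod_vd_v!/w(K)$
pairings produce $K$. So the uniform probability of an event $A$ is
$\E[w\mathbf 1_A]/\E w\le(\E w^2\,\Pr(A))^{1/2}$, where $w=w(K)$ and $\E,\Pr$
refer to the configuration model. It suffices to show that $\E w^2=O(1)$.

Any $i$ disjoint pairs of points are all present with probability
$\prod_{j<i}(2M-2j-1)^{-1}\le\prod_{j<i}(M-j)^{-1}\le(\ee/M)^i$. Hence
$\Pr(J\subseteq K)\le\prod_{u\le v}x_{uv}^{j_{uv}}$, where $x_{uv}=\ee\,d_ud_v/M$.
Now $w(K)=w(J)$, where $J$ consists of the loops and multiple edges of $K$.
Summing over all possible $J$,
\[
\E w^2\le\prod_{u<v}\Bigl(1+\sum_{j=2}^{\Delta}j!^2x_{uv}^j\Bigr)
\prod_u\Bigl(1+\sum_{j=1}^{\Delta}j!^2(4x_{uu})^j\Bigr).
\]
Consecutive terms of each sum have ratio $O(\Delta^4/M)=o(1)$. Therefore
$\ln\E w^2\le C\sum_{u<v}x_{uv}^2+C\sum_ux_{uu}=O(1)$.
\end{proof}

\begin{Remark}
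Since $\sum d_v^2=O(M)$, the configuration model is simple with probability
bounded away from zero~\cite{Janson}. So Theorem~\ref{th2} also holds if we
condition $K$, or $\Gd$, to be simple.
\end{Remark}

\subsection{The vertices of degree two}

For $F\subseteq E(K)$, let $k(F)=\sum_{e\in F}(\ell_e-1)$ be the number of
vertices of degree two placed on $F$.

\begin{lemma}\label{lengths}
Fix $K$ and $F\subseteq E(K)$.
\begin{enumerate}[(a)]
\item If $|F|\le D$, then $\E\,\ee^{(1-2\eta)\lambda k(F)}\le\eta^{-D}$.
\item If $|F|\ge M^{1-o(1)}$ and the integer $k\ge0$ satisfies
$\lambda k\le(1-c)\ln M$, then w.h.p.\ at least $M^{1-o(1)}\ee^{-\lambda k}$ edges
$e\in F$ have $\ell_e>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\nu_2\ge1$. Let $(j_e)$ be non-negative integers with sum
$j$. Counting compositions shows that the probability that $\ell_e>j_e$ for every
$e$ is
\begin{equation}\label{qj}
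q_j=\binom{m-1-j}{M-1}\Big/\binom{m-1}{M-1}
=\prod_{i=0}^{j-1}\Bigl(1+\frac{M-1}{\nu_2-i}\Bigr)^{-1}
\end{equation}
for $j\le\nu_2$, and is $q_j=0$ otherwise. The factors decrease with $i$, so
$q_{2j}\le q_j^2$ and $q_j\le q^j$, where $q=q_1$.

(a) Let $z=q^{\eta-1}>1$, and write
$z^{\ell_e-1}=1+\sum_{j\ge1}(z^j-z^{j-1})\mathbf 1\{\ell_e>j\}$. Multiply over
$e\in F$ and use $q_j\le q^j$ to get
\[
\E z^{k(F)}\le\Bigl(1+\sum_{j\ge1}(z^j-z^{j-1})q^j\Bigr)^{|F|}
=\Bigl(\frac{1-q}{1-q^\eta}\Bigr)^{|F|}\le\eta^{-D}.
\]
The last step uses $q^\eta\le1-\eta(1-q)$. By concavity of the logarithm,
$\ln(1/q)\ge(1-1/M)\lambda$, so $\ln z\ge(1-2\eta)\lambda$.

(b) The case $k=0$ is trivial. If $k\ge1$, then $\ee^\lambda\le M^{1-c}$, so
$\nu_2\ge M^c$. Thus $\lambda\nu_2\ge\min\{\nu_2,M\}\ln2\ge M^c\ln 2$, which gives
$k\le\ln M/\lambda=o(\nu_2)$. By~\eqref{qj} and concavity,
\[
\ln(1/q_k)\le k\ln\Bigl(1+\frac M{\nu_2-k}\Bigr)
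\le\frac{\nu_2}{\nu_2-k}\,\lambda k=\lambda k+o(\ln M).
\]
The number of edges in question therefore has mean
$|F|q_k\ge M^{1-o(1)}\ee^{-\lambda k}\to\infty$. Its variance is at most its mean
because $q_{2k}\le q_k^2$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Tree like edges}

An \emph{$L$-tree} is a subgraph of $K$, not necessarily induced, that is
isomorphic to the ball of radius $L$ in the $d$-regular tree. Its centre is its
\emph{root}. It is \emph{exact} if all its vertices have degree $d$ in $K$. An
\emph{arc} $\arc$ is an edge $e$ of $K$ together with an orientation, so there
are $2M$ arcs. We call $\arc$ \emph{tree like} if $e$ belongs to an $L$-tree
rooted at the tail of $\arc$.

\begin{lemma}\label{trees}
W.h.p.\ (a) all but $M^{o(1)}$ arcs are tree like, and (b) $K$ contains
$M^{1-o(1)}$ vertex-disjoint exact $L$-trees.
\end{lemma}

\begin{proof}
To grow a tree from a root, reveal the partners of $d$ of its points, then of
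$d-1$ further points at each vertex reached, and so on to depth $L$. This takes
$D$ steps, and it yields an $L$-tree if every step reaches a new vertex.

(a) An arc is specified by a point at its tail. Start the growth with that point.
Each step reaches an old vertex with probability at most $D\Delta/(2M-2D)$. So the
expected number of arcs that are not tree like is $O(D^2\Delta)=M^{o(1)}$, and
Markov's inequality applies.

(b) Make $n_1=\lfloor a_1N/(2D+2)\rfloor$ successive attempts. Each starts at an
untouched vertex of degree $d$, and is abandoned as soon as a step fails to reach
an untouched vertex of degree $d$. An attempt touches at most $D+1$ vertices, so
at least $a_1N/2$ vertices of degree $d$ are untouched throughout. Each step thus
succeeds with conditional probability at least $c$. The number of completed trees
dominates a $\mathrm{Bin}(n_1,c^D)$ variable, whose mean is $M^{1-o(1)}$.
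\end{proof}

For each tree like arc $\arc$, fix an $L$-tree $T_\arc$ as in the definition,
depending only on $K$, and put $k_\arc=k(E(T_\arc))$. For the other arcs put
$k_\arc=\ell_e-1$.

\begin{lemma}\label{sum}
W.h.p.\ $\sum_\arc\ee^{\lambda k_\arc}\le M^{1+o(1)}$, and every arc satisfies
$\ell_e\le k_\arc+1\le2\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lengths}(a) and Markov's inequality, w.h.p.\
$\sum_\arc\ee^{(1-2\eta)\lambda k_\arc}\le M^{1+o(1)}$. Looking at single terms
gives $\lambda k_\arc\le(1+o(1))\ln M$ for all arcs. This proves the second claim.
It also shows that $\ee^{2\eta\lambda k_\arc}\le M^{o(1)}$, which proves the first.
\end{proof}

\subsection{Conductance of the kernel}

For $S\subseteq V(K)$, let $d(S)=\sum_{v\in S}d_v$, and let $\partial S$ be the
set of edges between $S$ and its complement. Estimates of the following kind are
well known~\cite{ACF,BKW}. We include a proof for completeness.

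\begin{lemma}\label{expand}
W.h.p.\ $|\partial S|\ge d(S)/100$ whenever $d(S)\le M$. In particular, $K$ is
connected.
\end{lemma}

\begin{proof}
Let $\psi(p)=-p\ln p-(1-p)\ln(1-p)$ and $\delta=1/100$. Note that
$\delta+2\psi(\delta)<1/6$. We use the entropy bound
$\sum_{j\le px}\binom bj\le\ee^{x\psi(p)}$, valid for $p\le1/2$ and real $x\ge b$.

Fix $s$ with $3\le s\le M$, and put $p=s/(2M)$. A set with $d(S)=s$ has at most
$s/3$ vertices, and $N\le2M/3$. So there are at most $\ee^{2M\psi(p)/3}$ such
sets. If $|\partial S|<\delta s$, then some $2i>(1-\delta)s$ of the points of $S$
are paired among themselves. There are at most
$\ee^{s\psi(\delta)}\le\ee^{2M\psi(p)\psi(\delta)}$ ways to choose these points,
since $p\le\psi(p)$. Each choice is paired internally with probability
\[
\prod_{j=0}^{i-1}\frac{2i-2j-1}{2M-2j-1}\le\binom Mi^{-1}
\le4i\,\ee^{-M\psi(i/M)}\le2s\,\ee^{-(1-\delta)M\psi(p)}.
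\]
For the second inequality, note that a $\mathrm{Bin}(M,i/M)$ variable is less than
$2i$ with probability at least $1/2$, so its mode $i$ has probability at least
$1/(4i)$. The third follows from $(1-\delta)p\le i/M\le p$ and the concavity of
$\psi$.

Multiplying, the probability of failure for this $s$ is at most
$2s\,\ee^{-M\psi(p)/6}\le2s\,(s/2M)^{s/12}$. This tends to $0$ for fixed $s$ and
is at most $2s\,2^{-s/12}$, so its sum over $s$ tends to $0$.
\end{proof}

\section{Estimating hitting times}\label{hitting}

In this section the graphs are not random. We assume that $K$ satisfies the
conclusion of Lemma~\ref{expand}, and that $G$ is any subdivision of $K$ with $m$
edges in which every path $P_e$ has length at most $\ell$. Let $\tau_x$ be the
first time that the walk is at $x$, and let $H(y,x)=\E_y\tau_x$. If $P$ is the
transition matrix, then the function $f=H(\cdot,x)$ satisfies
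\begin{equation}\label{poisson}
f(x)=0,\qquad f(y)-Pf(y)=1\quad(y\ne x).
\end{equation}

\begin{lemma}\label{tail}
If $B\ge\max_yH(y,x)$, then for every vertex $y$ and integer $t\ge0$,
\[
\Pr_y(\tau_x>t)\le(1+\eta^{-1})\exp\Bigl\{-\frac t{(1+\eta)B}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be $P$ with the row and column of $x$ deleted. The function $g=f+\eta B$
lies between $\eta B$ and $(1+\eta)B$. By~\eqref{poisson}, away from $x$ we have
$Qg\le g-1\le\bigl(1-\frac1{(1+\eta)B}\bigr)g$. Iterate this in
$\Pr_y(\tau_x>t)=Q^t\mathbf 1(y)\le Q^tg(y)/(\eta B)$.
\end{proof}

To bound $\max_yH(y,x)$ we use the Dirichlet form
\[
\cE(f,g)=\sum_{yz\in E(G)}(f(y)-f(z))(g(y)-g(z)),\qquad\cE(g)=\cE(g,g).
\]

\begin{lemma}\label{poincare}
Let $g\ge0$ be a function on $V(G)$ with $d(\{v\in V(K):g(v)>0\})\le M$. Let $g_e$
be its maximum on $P_e$. Then
\[
\sum_{v\in V(K)}d_v\,g(v)^2\le C\ell\,\cE(g)\qquad\text{and}\qquad
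\sum_{e\in E(K)}g_e^2\le C\ell\,\cE(g).
\]
\end{lemma}

\begin{proof}
Call the first sum $A$, and let $\cE_e$ be the contribution of $P_e$ to $\cE(g)$.
By Cauchy--Schwarz, two values of $g$ on $P_e$ differ by at most
$(\ell\cE_e)^{1/2}$. Apply Lemma~\ref{expand} to the sets
$\{v\in V(K):g(v)^2>t\}$ and integrate over $t>0$. This gives
\[
\frac A{100}\le\sum_{uv\in E(K)}|g(u)-g(v)|\,(g(u)+g(v))
\le(\ell\,\cE(g))^{1/2}(2A)^{1/2},
\]
and the first bound follows. For the second, sum the inequalities
$g_e^2\le2g(u)^2+2\ell\cE_e$, where $u$ is an end of $e$.
\end{proof}

Let $\mu$ be a probability measure on $V(K)$. A \emph{unit flow from $x$ to $\mu$}
is a flow $\theta$ on $G$ whose net outflow at each vertex $y$ is
$\mathbf 1\{y=x\}-\mu(y)$. Its \emph{energy} is the sum of $\theta^2$ over the
edges of $G$. If the energy is at most $R$, then summation by parts and
Cauchy--Schwarz show that every function $g$ satisfies
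\begin{equation}\label{flow}
g(x)\le\sum_v\mu(v)g(v)+(R\,\cE(g))^{1/2}.
\end{equation}

\begin{lemma}\label{hit}
Suppose there is a unit flow of energy at most $R$ from $x$ to a probability
measure $\mu$ on $V(K)$ with $\max_v\mu(v)\le p$. Then
\[
\max_yH(y,x)\le2m\bigl(\sqrt R+C\sqrt{p\ell}\,\bigr)^2+C\ell^2\sqrt M .
\]
\end{lemma}

\begin{proof}
Let $f=H(\cdot,x)$, and let $s\ge0$ be a median of $f$ on $V(K)$, weighted by
degree. That is, each of $\{f>s\}$ and $\{f<s\}$ meets $V(K)$ in a set of total
degree at most $M$. Lemma~\ref{poincare} then applies to both $(f-s)_+$ and
$(s-f)_+$.

Let $g$ be either $\min\{f,s\}$ or $(f-s)_+$. Along every edge, the increment of
$g$ lies between $0$ and the increment of $f$. Also $g(x)=0$. Summation by parts
and~\eqref{poisson} give
\begin{equation}\label{test}
\cE(g)\le\cE(f,g)=\sum_{y\in V(G)}\deg(y)\,g(y).
\end{equation}

\emph{Below the median.} Let $b=(s-f)_+=s-\min\{f,s\}$. Then $b(x)=s$, and
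$\cE(b)\le2ms$ by~\eqref{test}. By Lemma~\ref{poincare},
\[
\sum_v\mu(v)b(v)\le\Bigl(p\sum_{v\in V(K)}b(v)^2\Bigr)^{1/2}
\le C(p\ell\,\cE(b))^{1/2}.
\]
So~\eqref{flow} yields $s\le(\sqrt R+C\sqrt{p\ell})\sqrt{2ms}$, that is,
$s\le2m(\sqrt R+C\sqrt{p\ell})^2$.

\emph{Above the median.} Let $g=(f-s)_+$ and $Z=(\sum_eg_e^2)^{1/2}$. The right
side of~\eqref{test} is at most $2\ell\sum_eg_e\le2\ell\sqrt M\,Z$. By
Lemma~\ref{poincare}, $Z^2\le C\ell\,\cE(g)\le C\ell^2\sqrt M\,Z$. Hence
$\max f-s\le Z\le C\ell^2\sqrt M$.
\end{proof}

There may be too many vertices of degree two for a union bound over all of them.
The next lemma turns a run of consecutive vertices into a single target.

\begin{lemma}\label{block}
Let $P_e=(x_0,\ldots,x_{\ell_e})$ and $I=\{x_i,\ldots,x_{i+j}\}$, where
$i+j<\ell_e$. Form $G^+$ by replacing $P_e$ with a longer path
$(y_0,\ldots,y_{\ell_e+j})$, and let $z=y_{i+j}$. Walks on $G$ and $G^+$ started at
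the same kernel vertex can be coupled so that the first has visited all of $I$ by
the time the second hits $z$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Otherwise $z$ is an inner vertex of the new path. Map the
segment $(y_0,\ldots,z)$ onto $(x_0,\ldots,x_{i+j})$, the segment
$(z,\ldots,y_{\ell_e+j})$ onto $(x_i,\ldots,x_{\ell_e})$, and the rest of $G^+$
identically onto the rest of $G$. Only $z$ has two images. At every other vertex
the map is a bijection on incident half-edges. So the walk on $G^+$, up to its
arrival at $z$, projects to a simple random walk on $G$. To arrive at $z$ it must
run through one of the two segments, and the image of either segment contains $I$.
\end{proof}

\section{The upper bound}\label{upper}

\subsection{A flow in the tree}

\begin{lemma}\label{treeflow}
Let $\arc$ be tree like, and consider any subdivision of $K$ that places $k$
vertices of degree two on $T_\arc$. Let $x$ be a vertex of $P_e$ other than the
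head of $\arc$. Then there is a unit flow of energy at most $\rho_k$ from $x$ to a
measure $\mu$ on $V(K)$ with $\max_v\mu(v)\le2^{1-L}$.
\end{lemma}

\begin{proof}
Hang the subdivided tree from $x$. Each of its edges at $x$ begins a
\emph{branch}, in which every kernel vertex other than a leaf has $d-1$ children.
Send a unit flow down one branch, splitting it equally at each kernel vertex. Each
leaf receives at most $2^{1-L}$. Without subdivision the energy would be at most
$1+\sum_{i\ge1}(d-1)^{-i}=1+r$, and each vertex of degree two adds at most $1$. So
the energy is at most $1+b+r$, where $b$ counts the vertices of degree two in the
branch, excluding $x$.

If $k=0$, then $x$ is the root. The average of the $d$ branch flows has energy at
most $(1+r)/d=\rho_0$.

If $k\ge1$, there are two branches whose counts satisfy $b+b'\le k-1$. Indeed,
either $x$ is itself one of the $k$ vertices, or $x$ is the root, and then we can
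avoid one branch that contains a vertex of degree two because $d\ge3$. The two
branches share no edge, so the best convex combination of their flows has energy
at most
\[
\Bigl(\frac1{1+b+r}+\frac1{1+b'+r}\Bigr)^{-1}.
\]
This is largest when $b+b'=k-1$ and $|b-b'|\le1$, where it equals $\rho_k$.
\end{proof}

\subsection{Completing the proof of the upper bound}

Assume the conclusions of Lemmas~\ref{trees}, \ref{sum} and~\ref{expand}. Fix
$0<\eps<1$, and let
\[
t=\lceil2m(\Gamma+\eps\Lambda\ln M)\rceil .
\]
For each arc $\arc$, list the vertices of $P_e$ from the tail onwards, omitting
the head. Cut this list into $O(\ln M)$ \emph{blocks} of at most
$\lceil\Lambda/\ln M\rceil$ consecutive vertices. Every vertex of $\Gd$ lies in
some block.

Start the walk at any kernel vertex. For a block $I$ of the arc $\arc$, let $p_I$
be the probability that some vertex of $I$ is unvisited at time $t$. Take $G^+$
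and $z$ from Lemma~\ref{block}, so that $p_I$ is at most the probability that
$\tau_z>t$ in $G^+$. Here $j=|I|-1\le\Lambda/\ln M$. So $G^+$ is a subdivision of
$K$ with $m+j\sim m$ edges and with paths of length at most $\ell=3\Lambda$.
By~\eqref{scales}, the term $C\ell^2\sqrt M$ in Lemma~\ref{hit} is $o(m\Lambda)$.
All estimates below are uniform in $I$.

Suppose first that $\arc$ is tree like, and write $k=k_\arc$. In $G^+$ the tree
$T_\arc$ carries $k+j$ vertices of degree two. By~\eqref{rhobounds} and
Lemma~\ref{sum}, $\rho_{k+j}\le\rho_k+j$ and $\rho_k\le5\Lambda/4$. As
$L\to\infty$, Lemmas~\ref{hit} and~\ref{treeflow} show that in $G^+$
\[
\max_yH(y,z)\le2(m+j)\Bigl(\sqrt{\rho_k+j}+C\sqrt{2^{-L}\Lambda}\Bigr)^2+o(m\Lambda)
=2m\bigl(\rho_k+o(\Lambda)\bigr).
\]
So Lemma~\ref{tail} applies with $(1+\eta)B=2m(\rho_k+\beta\Lambda)$, for some
$0<\beta=o(1)$. By the definition of $\Gamma$, for large $M$,
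\[
(\rho_k+\beta\Lambda)\Bigl(\bigl(1+\tfrac\eps2\bigr)\ln M-\lambda k\Bigr)
\le\Gamma+\Bigl(\frac{5\eps}8+2\beta\Bigr)\Lambda\ln M\le\frac t{2m}.
\]
Therefore
\begin{equation}\label{good}
p_I\le(1+\eta^{-1})\,M^{-1-\eps/2}\,\ee^{\lambda k_\arc}.
\end{equation}

If $\arc$ is not tree like, send a unit flow from $z$ along its path to the tail
of $\arc$. Lemma~\ref{hit} with $R=3\Lambda$ and $p=1$ gives
$\max_yH(y,z)\le Cm\Lambda$. Since $t\ge2\eps m\Lambda\ln M$, Lemma~\ref{tail}
gives
\begin{equation}\label{bad}
p_I\le(1+\eta^{-1})\,M^{-c\eps}.
\end{equation}

Sum~\eqref{good} using Lemma~\ref{sum}, and sum~\eqref{bad} using
Lemma~\ref{trees}(a). The walk fails to cover $\Gd$ by time $t$ with probability
at most
\[
\sum_Ip_I\le M^{-\eps/2+o(1)}+M^{-c\eps+o(1)}=o(1).
\]
From an arbitrary vertex, the walk reaches the kernel in expected time at most
$(2\Lambda)^2$. Run it for $t$ more steps, and start afresh if it has not covered
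the graph. This shows that
\[
\Tc(\Gd)\le4\Lambda^2+t+o(1)\,\Tc(\Gd).
\]
By~\eqref{scales}, $\Tc(\Gd)\le(1+C\eps+o(1))\,2m\Gamma$. As $\eps$ is arbitrary,
the upper bound in Theorem~\ref{th2} follows.

\section{The lower bound}\label{lower}

The following bound is from~\cite{KKLV}. We recall a short proof, which is
Matthews' random ordering argument.

\begin{lemma}\label{matthews}
Let $G$ be a connected multigraph with $m$ edges. Let $S$ be a set of vertices
with effective resistance $\Reff(x,y)\ge R$ for all distinct $x,y\in S$. Then
$\Tc(G)\ge mR\ln|S|$.
\end{lemma}

\begin{proof}
Let $h(y)$ be the expected hitting time of $y$ from the stationary distribution.
We use two standard identities (see~\cite[Chapter~10]{LPW}
and~\cite[Section~3]{KKLV}):
\[
H(x,y)+H(y,x)=2m\Reff(x,y),\qquad H(x,y)-H(y,x)=h(y)-h(x).
\]
Start the walk at a vertex $x_0$ that minimizes $h$ on $S$. List the rest of $S$
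as $x_1,\ldots,x_{|S|-1}$ in an independent uniform order. Let $\sigma_i$ be the
first time by which $x_0,\ldots,x_i$ have all been visited, and let $Y_i$ be the
position at that time. Then $Y_i\ne Y_{i-1}$ exactly when $x_i$ is the last of
$x_1,\ldots,x_i$ to be found, which has probability $1/i$. The order and the walk
up to time $\sigma_{i-1}$ determine $Y_i$, so
\[
\E(\sigma_i-\sigma_{i-1})=\E H(Y_{i-1},Y_i)
\ge\frac{mR}i+\frac12\,\E\bigl(h(Y_i)-h(Y_{i-1})\bigr).
\]
Sum over $i$. The terms in $h$ telescope to a non-negative quantity.
\end{proof}

Let $k$ attain the maximum in~\eqref{Gamma}. Then $k\le\ln M/\lambda$, so
$\rho_k=O(\Lambda)$, and~\eqref{scales} gives
\begin{equation}\label{room}
\ln M-\lambda k\ge c\ln M.
\end{equation}
In each of the disjoint exact $L$-trees of Lemma~\ref{trees}(b), choose an edge
$e$ at the root, depending only on $K$. By Lemma~\ref{lengths}(b), w.h.p.\ at least
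$M^{1-o(1)}\ee^{-\lambda k}$ of these edges have $\ell_e>k$. On each such $P_e$,
take the vertex at distance $\lfloor(k+1)/2\rfloor$ from the root. Let $S$ be the
set of vertices taken.

For $x\in S$, consider the resistance, within the subdivided tree containing $x$,
between $x$ and the set of leaves. By Rayleigh's monotonicity law, it can only
decrease if we shorten $P_e$ beyond $x$ to total length $k+1$, and shorten every
other path to length $1$. The series and parallel laws then give the
expression~\eqref{rho} for $\rho_k$, with each $r$ replaced by a partial sum of
$\sum_{i\ge1}(d-1)^{-i}$ having at least $L-1$ terms. So this resistance is at
least $(1-o(1))\rho_k$.

Now take distinct $x,y\in S$. Identify all vertices of $\Gd$ into a single vertex,
except for the non-leaf vertices of the two subdivided trees that contain $x$ and
$y$. The trees are exact, so no other edge meets these non-leaf vertices, and the
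two trees are now joined in series. By Rayleigh's law again,
$\Reff(x,y)\ge(2-o(1))\rho_k$. Lemma~\ref{matthews} and~\eqref{room} give, w.h.p.,
\[
\Tc(\Gd)\ge(2-o(1))\,m\rho_k\bigl(\ln M-\lambda k-o(\ln M)\bigr)
=(2-o(1))\,m\Gamma .
\]
This completes the proof of Theorem~\ref{th2}, and with it that of
Theorem~\ref{th1}.\qed

\end{document}
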